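\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\F{{\mathcal F}}
\newcommand\mL{{\mathcal L}}
\newcommand\mB{{\mathcal B}}
\newcommand\mZ{{\mathcal Z}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\title{A Direct Minimax Approach to Stochastic Evolutions\\ Driven by Self-dual Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boroushaki and Ghoussoub stated an existence theorem for stochastic evolutions driven by a self-dual Lagrangian of growth $\alpha$ and a non-additive noise of growth $\delta<\frac{\alpha+1}{2}$. We show that it holds for $\delta<\frac\alpha2$ and fails for every $\delta\geq\frac\alpha2$. The existence proof is short, and uses no regularization and no sequence of approximate solutions. We apply Ky Fan's inequality once, on the It\^o processes whose drift lies in a fixed ball, and a separation argument shows that this constraint has no effect. The same proof covers additive noise.
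\end{abstract}

\section{Introduction}

Self-dual variational calculus \cite{G-book} represents a monotone vector field by a convex Lagrangian, and looks for the solutions of an equation among the zeros of a non-negative functional. Boroushaki and Ghoussoub \cite{BG} applied it to stochastic evolutions
\begin{equation}\label{eq}
\begin{cases}
du\in-\bar\partial\mL(u)\,dt-\Lambda u\,dt+Bu\,dW\\
u(0)=u_0
\end{cases}
\end{equation}
in a Gelfand triple $V\subset H\subset V^*$. Here $\mL$ is a self-dual Lagrangian with growth of order $\alpha$ on $X=L^\alpha(\Omega\times[0,T];V)$, the operator $\Lambda$ is weakly continuous and conserves energy, and $B$ is weak-to-norm continuous. Their main result \cite[Theorem 6.1]{BG} asserts that (\ref{eq}) has a solution whenever
\begin{equation}\label{growth}
\|Bu\|_{L^2}\leq C\|u\|_X^\delta
\end{equation}
for some $0<\delta<\frac{\alpha+1}{2}$. (All references to \cite{BG} are to its arXiv version.)

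\emph{That statement is false in part of its range, so it cannot be proved as printed.} For each $\alpha>1$ and each $\delta\geq\frac\alpha2$, we give data for which there is no solution. The exponent $\frac{\alpha+1}2$ comes from an auxiliary damping term. When this term is removed in \cite[Section 6.2]{BG}, the a priori bound is inferred from an inequality of the form $C(\|u\|^\alpha-1)\leq C\|u\|^\alpha$, which gives no bound. We prove the theorem for all the remaining exponents $\delta<\frac\alpha2$, with fewer hypotheses on $\mL$, and also for $\delta=\frac\alpha2$ when the constant in (\ref{growth}) is small. The existence theorem for additive noise \cite[Theorem 4.4]{BG} is a special case.

The theory of monotone stochastic equations goes back to Pardoux \cite{Par} and Krylov--Rozovskii \cite{KR}, who used Galerkin approximations. Marinelli--Scarpa--Stefanelli \cite{MSS} gave a simpler proof of their theorem by a resolvent regularization, and Scarpa--Stefanelli \cite{SS} treated additive noise by an elliptic regularization in time. Stochastic forms of the Brezis--Ekeland principle \cite{BE} appear in Barbu \cite{Bar} and R\u{a}\c{s}canu--Rotenstein \cite{RR}. These works concern coefficients that act pointwise in $(\omega,t)$, whereas those of (\ref{eq}) need not. The deterministic model for (\ref{eq}) is Lions' theorem on pseudomonotone perturbations of the time derivative \cite[Chapter 3, \S1]{Lions}, again proved by elliptic regularization. The argument of \cite{BG} combines a variational principle for sums of self-dual functionals with two perturbations of the equation and two passages to the limit.

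To describe our method, write an It\^o process as $du=\tilde u\,dt+F_u\,dW$. The obstacle to a direct argument is that the energy estimate controls $u$ and $F_u$, but not the drift $\tilde u$. We simply impose $\|\tilde u\|\leq R$. Ky Fan's inequality then yields a process $u$, and some $p\in\bar\partial\mL(u)$, that solve a variational inequality on this convex set. The energy estimate bounds $p+\Lambda u$ independently of $R$, so we may take $R>\|p+\Lambda u\|$. The main observation (Lemma \ref{inactive}) is that the variational inequality then forces $\tilde u=-p-\Lambda u$. The only tools are the Knaster--Kuratowski--Mazurkiewicz (KKM) lemma, the Hahn--Banach theorem, weak compactness, and It\^o's formula for the square of the norm.

Several ideas are borrowed. The use of Ky Fan's inequality on the Hamiltonian of $\mL$ is due to Ghoussoub \cite{G3,G-book}; see also \cite{CAY} for minimax methods in deterministic evolutions. The treatment of the noise and the initial value through quadratic terms comes from \cite{BG}. Lemma \ref{inactive} rests on the positivity of the adjoint of the time derivative, which Lions \cite{Lions} used to estimate his regularized solutions. What appears to be new is the replacement of the regularization by a constraint that turns out to be inactive.

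Sections \ref{convex} and \ref{ito} contain the preliminaries, and Section \ref{main} the proof of the theorem. In Section \ref{monotone} we pass to monotone vector fields and additive noise. Section \ref{counter}, which is not needed for the proof, contains the counterexamples. We also show there that the continuity assumed of $B$ is very restrictive: it excludes pointwise coefficients such as $|u|^{q-1}u$. We therefore make no claim about the concrete equations with multiplicative noise in \cite[Section 7]{BG}.

\section{Tools from convex and minimax calculus}\label{convex}

Throughout, weak continuity and weak semi-continuity are understood sequentially.

\subsection{Lagrangians and their Hamiltonians}

Let $X$ be a reflexive Banach space and $\mL:X\times X^*\to\R$ a convex function. Set
\[
\mL^*(p,u)=\sup_{v\in X,\ q\in X^*}\{\la p,v\ra+\la q,u\ra-\mL(v,q)\},
\qquad
\bar\partial\mL(u)=\{p\in X^*;\ \mL(u,p)=\la p,u\ra\}.
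\]
The Lagrangian $\mL$ is \emph{self-dual} if $\mL^*(p,u)=\mL(u,p)$ for all $(u,p)$. In that case $2\mL(u,p)=\mL(u,p)+\mL^*(p,u)\geq2\la p,u\ra$, and so
\begin{equation}\label{sub}
\la p,u\ra\leq\mL(u,p)\leq\mL^*(p,u)\qquad\hbox{for all }(u,p)\in X\times X^*.
\end{equation}
We shall need only (\ref{sub}), together with the bound
\begin{equation}\label{upper}
\mL(u,p)\leq C_1(1+\|u\|^\alpha+\|p\|^\beta),
\qquad 1<\alpha<\infty,\quad \tfrac1\alpha+\tfrac1\beta=1.
\end{equation}
The \emph{Hamiltonian} of $\mL$ is
\[
H_\mL(v,u)=\sup_{q\in X^*}\{\la q,u\ra-\mL(v,q)\}.
\]

\begin{lem}\label{ham}
Assume (\ref{sub}) and (\ref{upper}), and put $c=\frac1\alpha(\beta C_1)^{1-\alpha}$. Then $H_\mL(v,u)$ is finite, concave and continuous in $v$, and weakly lower semi-continuous in $u$. Moreover,
\[
H_\mL(u,u)\leq0,\qquad H_\mL(0,u)\geq c\|u\|^\alpha-C_1,\qquad
\sup_{v\in X}\{\la p,v\ra+H_\mL(v,u)\}=\mL^*(p,u).
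\]
\end{lem}

\begin{proof}
Since $\la q,u\ra\leq2\mL(u,q/2)\leq\mL(v,q)+\mL(2u-v,0)$, we have
\[
-\mL(v,0)\leq H_\mL(v,u)\leq\mL(2u-v,0).
\]
As a function of $v$, the Hamiltonian is thus bounded on bounded sets. It is concave because $\mL$ is jointly convex, and hence continuous. As a function of $u$, it is a supremum of continuous affine functions. The three formulas follow respectively from (\ref{sub}), from $\sup_{s\geq0}(st-C_1s^\beta)=ct^\alpha$, and from the definition of $\mL^*$.
\end{proof}

\subsection{Two classical principles}

The first is Ky Fan's inequality \cite{Fan}, in the coercive form of Brezis--Nirenberg--Stampacchia \cite{BNS}. We recall its proof.

\begin{lem}\label{fan}
Let $K$ be a closed convex subset of a reflexive Banach space, with $0\in K$. Let $\Phi:K\times K\to\R$ be weakly lower semi-continuous in the first variable and concave in the second, with $\Phi(u,u)\leq0$ on $K$. If $\{u\in K;\ \Phi(u,0)\leq0\}$ is bounded, then some $u\in K$ satisfies $\Phi(u,v)\leq0$ for all $v\in K$.
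\end{lem}

\begin{proof}
Let $S_v=\{u\in K;\ \Phi(u,v)\leq0\}$. If $u=\sum t_iv_i$ is a convex combination, then $\sum t_i\Phi(u,v_i)\leq\Phi(u,u)\leq0$, so $u\in\bigcup_iS_{v_i}$. By the finite-dimensional KKM lemma, any finitely many of the sets $S_v$ have a common point. The sets $S_v\cap S_0$ are weakly compact by the Eberlein--\v{S}mulian theorem, so they all have a common point.
\end{proof}

The second is the sandwich form of the Hahn--Banach theorem. It is obtained by separating the open epigraph of $\varphi$ from the graph of $g$.

\begin{lem}\label{sandwich}
Let $\varphi:X\to\R$ be convex and continuous. Let $g$ be an affine function, not necessarily continuous, on a non-empty convex set $K\subset X$, with $g\leq\varphi$ on $K$. Then there are $p\in X^*$ and $a\in\R$ such that $g\leq\la p,\cdot\ra-a$ on $K$ and $\la p,\cdot\ra-a\leq\varphi$ on $X$.
\end{lem}

\section{It\^o path spaces over a Gelfand triple}\label{ito}

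Let $W$ be a real Wiener process on a complete probability space $(\Omega,\F,\PP)$ with a normal filtration $(\F_t)$, and let $\Omega_T=\Omega\times[0,T]$. As usual, $V$ is a separable reflexive Banach space, continuously and densely embedded in a Hilbert space $H$. All Lebesgue spaces over $\Omega_T$ consist of progressively measurable processes. From now on,
\[
X=L^\alpha(\Omega_T;V),\qquad X^*=L^\beta(\Omega_T;V^*),\qquad
\mZ=L^2(\Omega,\F_0;H)\times L^2(\Omega_T;H).
\]
We write $\|\cdot\|$ for the norms of $X$ and $X^*$, and $\la p,u\ra=\E\int_0^T\la p,u\ra_{V^*,V}\,dt$ for their duality. The scalar product and norm of the Hilbert space $\mZ$ are $(\cdot,\cdot)$ and $|\cdot|$.

\subsection{The energy identity}

The \emph{It\^o space} $Y$ consists of those $u\in X$ that can be written as
\[
u(t)=u(0)+\int_0^t\tilde u\,ds+\int_0^tF_u\,dW,
\qquad\tilde u\in X^*,\qquad\sigma u:=(u(0),F_u)\in\mZ.
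\]
This decomposition is unique. With the norm $\|u\|+\|\tilde u\|+|\sigma u|$, the space $Y$ is a closed subspace of $X\times X^*\times\mZ$, and hence reflexive. (The norm in \cite{BG} omits $u(0)$. Including it can only weaken the continuity assumptions on $\Lambda$ and $B$.)

By It\^o's formula for the square of the norm (\cite{KR}; see also \cite[Theorem 4.2.5]{PR}), every $u\in Y$ has a version with continuous paths in $H$, and
\begin{equation}\label{energy}
2\la\tilde u,u\ra+|\sigma u|^2=\E\|u(T)\|_H^2\geq0.
\end{equation}

\subsection{Variations of the drift}

Let $Y_0=\{z\in Y;\ \sigma z=0\}$. We first approximate an arbitrary process by elements of $Y_0$.

\begin{lem}\label{smooth}
Every non-zero $\xi\in X$ is the limit in $X$ of a sequence $z_k\in Y_0$ with $\la\tilde z_k,\xi\ra>0$. In particular, $Y_0$ is dense in $X$.
\end{lem}

\begin{proof}
For $m,n\geq1$, let $\theta=n\mathbf 1_{\{\|\xi\|_V\leq m\}}$ and solve $z'=\theta(\xi-z)$, $z(0)=0$, path by path:
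\[
z(t)=\int_0^te^{-\int_s^t\theta}\,\theta(s)\xi(s)\,ds.
\]
This process is adapted, with $\|z\|_V\leq m$ and $\|z'\|_V\leq2mn$. Hence $z\in Y_0$ and $\tilde z=z'$. Since $\la z',\xi-z\ra_H=\frac1n\|z'\|_H^2$ almost everywhere,
\[
\la\tilde z,\xi\ra=\frac12\E\|z(T)\|_H^2+\frac1n\E\int_0^T\|z'\|_H^2\,dt,
\]
which is positive unless $z=0$. Finally, $\|z(t)\|_V\leq n\int_0^T\|\xi\|_V\,ds$. By dominated convergence, $z$ therefore tends in $X$ to $\int_0^tne^{-n(t-s)}\xi(s)\,ds$ as $m\to\infty$. This convolution with an approximate identity tends to $\xi$ in $X$ as $n\to\infty$.
\end{proof}

The next lemma takes the place of elliptic regularization.

\begin{lem}\label{inactive}
Let $y,h\in X^*$ and $R>\|h\|$. Suppose that
\[
\la y+h,z\ra\geq0\qquad\hbox{for all $z\in Y_0$ such that $\|y+\tilde z\|<R$.}
\]
Then $y+h=0$.
\end{lem}

\begin{proof}
Suppose $y+h\neq0$. Since $Y_0$ is dense in $X$, the convex cone $\mathcal C=\{z\in Y_0;\ \la y+h,z\ra<0\}$ is not empty. By hypothesis, the convex set $\{y+\tilde z;\ z\in\mathcal C\}$ misses the open ball of radius $R$ in $X^*$. The Hahn--Banach theorem gives $\xi\in X$ with $\|\xi\|=1$ and
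\[
\la y+\tilde z,\xi\ra\geq R\qquad\hbox{for all }z\in\mathcal C.
\]
Replacing $z$ by $\lambda z$, and letting $\lambda\to0$ and $\lambda\to\infty$, we get
\[
\la y,\xi\ra\geq R\qquad\hbox{and}\qquad\la\tilde z,\xi\ra\geq0\quad\hbox{for all }z\in\mathcal C.
\]
The first inequality gives $\la y+h,\xi\ra\geq R-\|h\|>0$. So if $z_k\to\xi$ is the sequence of Lemma \ref{smooth}, then $-z_k\in\mathcal C$ for large $k$. The second inequality now gives $\la\tilde z_k,\xi\ra\leq0$, a contradiction.
\end{proof}

\section{Resolution of equations driven by a self-dual Lagrangian}\label{main}

For a map $B:Y\to L^2(\Omega_T;H)$ and an initial value $u_0$, put $\mB u=(u_0,Bu)\in\mZ$. A solution of (\ref{eq}) is then a process $u\in Y$ such that $-\tilde u-\Lambda u\in\bar\partial\mL(u)$ and $\sigma u=\mB u$.

\begin{thm}\label{thm}
Let $u_0\in L^2(\Omega,\F_0;H)$, and assume the following.
\begin{enumerate}
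\item $\mL:X\times X^*\to\R$ is convex and satisfies (\ref{upper}). It is self-dual, or merely satisfies (\ref{sub}).
\item $\Lambda:Y\to X^*$ is weak-to-weak continuous, with $\la\Lambda u,u\ra=0$ and $\|\Lambda u\|\leq f(\|u\|)$ for a non-decreasing real function $f$.
\item $B:Y\to L^2(\Omega_T;H)$ is weak-to-norm continuous and, with $c$ as in Lemma \ref{ham},
\begin{equation}\label{Bbound}
\|Bu\|_{L^2}^2\leq C_2+\kappa\|u\|^\alpha\qquad\hbox{for some constants $C_2$ and $0\leq\kappa<2c$.}
\end{equation}
\end{enumerate}
Then there are $u\in Y$ and $p\in\bar\partial\mL(u)$ such that
\[
u(t)=u_0-\int_0^t(p+\Lambda u)\,ds+\int_0^tBu\,dW.
\]
Equivalently, the non-negative functional
\[
I(u)=\mL(u,-\tilde u-\Lambda u)+\la\tilde u,u\ra+|\sigma u-\mB u|^2
\]
attains the value zero on $Y$.
\end{thm}

By Young's inequality, (\ref{Bbound}) holds whenever $\|Bu\|_{L^2}\leq C(1+\|u\|^\delta)$ with $0\leq\delta<\frac\alpha2$. The theorem therefore contains \cite[Theorem 6.1]{BG} for all these exponents. It does not require the lower bound on $\mL$ or the bound on $\bar\partial\mL$ assumed there. The equivalence of the two conclusions is immediate from (\ref{sub}) and $\la\Lambda u,u\ra=0$.

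\subsection{A variational inequality with bounded drift}

For $u,v\in Y$, define
\[
\Phi(u,v)=\la\tilde u+\Lambda u,u-v\ra+(\sigma u-\mB u,\sigma u-\sigma v)+H_\mL(v,u).
\]
By Lemma \ref{ham}, $\Phi$ is concave in $v$ and $\Phi(u,u)\leq0$. Since $\la\Lambda u,u\ra=0$, we also have
\[
\Phi(u,v)=\big[\la\tilde u,u\ra+|\sigma u|^2\big]+H_\mL(v,u)
-\la\tilde u+\Lambda u,v\ra-(\sigma u,\sigma v)-(\mB u,\sigma u-\sigma v).
\]
The bracket is a continuous quadratic form on $Y$. It is non-negative by (\ref{energy}), hence convex, hence weakly lower semi-continuous. The last three terms are weakly continuous in $u$, by the assumptions on $\Lambda$ and $B$. Thus $\Phi$ is weakly lower semi-continuous in $u$.

Next, (\ref{energy}) and Lemma \ref{ham} give
\[
\Phi(u,0)\geq\tfrac12|\sigma u-\mB u|^2-\tfrac12|\mB u|^2+c\|u\|^\alpha-C_1.
\]
In view of (\ref{Bbound}), there is a constant $\rho$ such that, for all $u\in Y$,
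\begin{equation}\label{apriori}
\Phi(u,0)\leq0\quad\Longrightarrow\quad\|u\|+|\sigma u|\leq\rho.
\end{equation}
We now fix, once and for all,
\[
N=C_1\big(1+(\rho+1)^\alpha\big),\qquad R=N+f(\rho)+1,\qquad K=\{v\in Y;\ \|\tilde v\|\leq R\}.
\]

\begin{lem}\label{VI}
There are $u\in K$ and $p\in\bar\partial\mL(u)$ such that $\|p+\Lambda u\|<R$ and
\begin{equation}\label{vi}
\la\tilde u+p+\Lambda u,v-u\ra+(\sigma u-\mB u,\sigma v-\sigma u)\geq0\qquad\hbox{for all }v\in K.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{apriori}), the set $\{u\in K;\ \Phi(u,0)\leq0\}$ is bounded in $Y$. Lemma \ref{fan} thus gives $u\in K$ with $\Phi(u,\cdot)\leq0$ on $K$, and in particular $\|u\|\leq\rho$. In other words, the affine function
\[
g(v)=\la\tilde u+\Lambda u,u-v\ra+(\sigma u-\mB u,\sigma u-\sigma v)
\]
lies below the continuous convex function $-H_\mL(\cdot,u)$ on $K\subset X$. By Lemma \ref{sandwich}, there are $p\in X^*$ and $a\in\R$ with
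\[
g(v)\leq\la p,v\ra-a\quad\hbox{on }K,\qquad\quad\la p,v\ra+H_\mL(v,u)\leq a\quad\hbox{on }X.
\]
The second inequality says that $\mL^*(p,u)\leq a$. The first, at $v=u$, says that $a\leq\la p,u\ra$. Together with (\ref{sub}), this yields
\[
\la p,u\ra=\mL(u,p)=\mL^*(p,u)=a.
\]
Hence $p\in\bar\partial\mL(u)$ and $g(v)\leq\la p,v-u\ra$ on $K$, which is (\ref{vi}). Finally, for every $v\in X$ with $\|v\|\leq\rho+1$,
\[
\la p,v\ra\leq\mL^*(p,u)+\mL(v,0)\leq\rho\|p\|+N.
\]
Taking the supremum over $v$ gives $\|p\|\leq N$, and so $\|p+\Lambda u\|\leq N+f(\rho)<R$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm}}

Let $u$ and $p$ be given by Lemma \ref{VI}. If $z\in Y_0$ and $\|\tilde u+\tilde z\|<R$, we may take $v=u+z$ in (\ref{vi}), and we obtain $\la\tilde u+p+\Lambda u,z\ra\geq0$. Lemma \ref{inactive}, with $y=\tilde u$ and $h=p+\Lambda u$, then gives
\[
\tilde u+p+\Lambda u=0.
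\]
What is left of (\ref{vi}) is $(\sigma u-\mB u,\sigma v-\sigma u)\geq0$ for all $v\in K$. Now $K$ contains every process $v=x+\int_0^\cdot G\,dW$ in which $x$ is $\F_0$-measurable, $G$ is progressively measurable, and both take finitely many values in $V$. Indeed, such a process belongs to $X$ and has zero drift. The corresponding pairs $\sigma v=(x,G)$ are dense in $\mZ$. Letting $\sigma v\to\mB u$, we find $-|\sigma u-\mB u|^2\geq0$. Therefore $u(0)=u_0$ and $F_u=Bu$.\qed

\section{Equations driven by monotone vector fields}\label{monotone}

Since only (\ref{sub}) was needed, we can represent a monotone field by its Fitzpatrick function \cite{F}, and there is no need to construct a self-dual Lagrangian. Let $A:\Omega_T\times V\to V^*$ be progressively measurable and maximal monotone in the last variable. Assume that, for constants $c_1,c_2>0$ and a non-negative $m\in L^1(\Omega_T)$,
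\begin{equation}\label{Acond}
\la Ax,x\ra_{V^*,V}\geq\max\{c_1\|x\|_V^\alpha,\ c_2\|Ax\|_{V^*}^\beta\}-m.
\end{equation}
This is the hypothesis of \cite{BG}, with the coefficients understood to be bounded away from zero. It implies $\|Ax\|_{V^*}^\beta\leq C(\|x\|_V^\alpha+m)$. A maximal monotone operator with such a bound is necessarily defined everywhere and, being single-valued, is norm-to-weak continuous \cite{Rock}.

\begin{thm}\label{mono}
Let $A$ be as above, and let $u_0$ and $\Lambda$ be as in Theorem \ref{thm}. Let $B:Y\to L^2(\Omega_T;H)$ be weak-to-norm continuous, with $\|Bu\|_{L^2}\leq C(1+\|u\|^\delta)$ for some $0\leq\delta<\frac\alpha2$. Then the equation
\[
du=-A(t,u)\,dt-\Lambda u\,dt+Bu\,dW,\qquad u(0)=u_0,
\]
has a solution in $Y$.
\end{thm}

\begin{proof}
The field $A$ acts pointwise as a monotone map from $X$ to $X^*$. Consider the convex function
\[
\mL(u,p)=\sup_{v\in X}\{\la p,v\ra+\la Av,u-v\ra\}.
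\]
By (\ref{Acond}), $\la Av,v\ra\geq\frac{c_1}2\|v\|^\alpha+\frac{c_2}2\|Av\|^\beta-\|m\|_{L^1}$, so Young's inequality gives (\ref{upper}). The choice $v=u$ shows that $\mL(u,p)\geq\la p,u\ra$. Monotonicity gives $\mL(v,Av)=\la Av,v\ra$, so restricting the supremum that defines $\mL^*$ to the pairs $(v,Av)$ shows that $\mL^*(p,u)\geq\mL(u,p)$. Theorem \ref{thm} therefore applies.

It remains to identify $p$, which we do by Minty's argument. If $p\in\bar\partial\mL(u)$, then $\la p-Av,u-v\ra\geq0$ for all $v\in X$. Take $v=u-\lambda z$, divide by $\lambda$, and let $\lambda\downarrow0$. Dominated convergence gives $\la p-Au,z\ra\geq0$ for all $z\in X$, so $p=Au$.
\end{proof}

This is \cite[Theorem 7.1]{BG} with the corrected exponent. For $\Lambda=0$ and a fixed process $B\in L^2(\Omega_T;H)$, it gives the additive result \cite[Theorem 4.4]{BG}, together with its variational characterization. Indeed, let $L$ be any pointwise self-dual Lagrangian with $\bar\partial L=A$. By (\ref{energy}), the functional
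\begin{align*}
\E\int_0^TL(u,-\tilde u)\,dt
&+\E\Big(\tfrac12\|u(0)\|_H^2+\tfrac12\|u(T)\|_H^2-2\la u_0,u(0)\ra_H+\|u_0\|_H^2\Big)\\
&+\E\int_0^T\Big(\tfrac12\|F_u\|_H^2-2\la F_u,B\ra_H+\|B\|_H^2\Big)dt
\end{align*}
equals $\E\int_0^T\big(L(u,-\tilde u)+\la\tilde u,u\ra_{V^*,V}\big)dt+|\sigma u-\mB u|^2$. It is thus non-negative on $Y$, and vanishes exactly at the solutions. We have followed here the normalization and the regularity of \cite[Proposition 4.3]{BG}, where the drift is $V^*$-valued. The drift cannot be required to lie in $L^2(\Omega_T;H)$, as the heat equation with $u_0\in L^2\setminus H^1_0$ shows.

\section{Counterexamples and the scope of the hypotheses}\label{counter}

\subsection{Non-existence for $\delta\geq\alpha/2$}

In this subsection $T=1$, $\Lambda=0$ and $\mL(u,p)=\frac1\alpha\|u\|^\alpha+\frac1\beta\|p\|^\beta$. This Lagrangian is self-dual and satisfies all the bounds required in \cite[Theorem 6.1]{BG}. A scalar equation already disproves that statement.

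\begin{ex}
Let $\alpha=2$, $V=H=\R$, $u_0=2$ and $\delta\geq1$, so that $\bar\partial\mL(u)=u$. Let $Bu$ be the constant process
\[
Bu=e\,|\ell(u)|^\delta,\qquad\hbox{where}\quad\ell(u)=\E\int_0^1u(t)\,(1+W(t))\,dt.
\]
Since $\ell\in X^*$, the map $B$ is weak-to-norm continuous and satisfies (\ref{growth}). A solution would be of the form $u(t)=2e^{-t}+\gamma\int_0^te^{-(t-s)}dW(s)$, with $\gamma=e|\ell(u)|^\delta$. Then $\E[u(t)W(t)]=\gamma(1-e^{-t})$, and so
\[
\ell(u)=2(1-e^{-1})+\gamma e^{-1}>1+|\ell(u)|^\delta.
\]
No real number satisfies this inequality.
\end{ex}

\begin{prop}
For every $\alpha>1$ and $\delta\geq\frac\alpha2$, there are a Gelfand triple, an initial value and a weak-to-norm continuous map $B$ satisfying (\ref{growth}), for which (\ref{eq}) has no solution in $Y$.
\end{prop}

\begin{proof}
Take $V=H^1(\R)$ and $H=L^2(\R)$. Then $X$ is uniformly convex and uniformly smooth, and $J=\bar\partial\mL$ is its duality map, with $\|Ju\|=\|u\|^{\alpha-1}$ and $\la Ju,u\ra=\|u\|^\alpha$. It is standard that $J$ is continuous, and that $\la Ju_n-Ju,u_n-u\ra\to0$ implies $u_n\to u$.

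Fix $\psi\in C_c^\infty(\R)$ with $\|\psi'\|_H=1$. For $s\geq1$, let $w_s(x)=\sqrt s\,\psi'(sx)$. Then $\|w_s\|_H=1$, $\|w_s\|_V\leq Cs$ and $\|w_s\|_{V^*}\leq C/s$. With $\tau=s^{-\alpha^2/2}$, define
\[
z_s(t)=\sqrt3\,\tau^{-3/2}(\tau-t)_+W(t)\,w_s.
\]
Then $z_s\in Y$ vanishes at $t=0$ and $t=1$, and $\|F_{z_s}\|_{L^2}=1$. By Brownian scaling,
\[
\|z_s\|\leq C\tau^{1/\alpha}s=Cs^{1-\alpha/2},\qquad
\|\tilde z_s\|\leq C\tau^{-1/\alpha}s^{-1}=Cs^{\alpha/2-1}.
\]
Set $z_s=z_1$ for $0\leq s<1$. For a constant $M>0$ to be chosen, let $u_0=Mw_1$ and $G_s=Ms^\delta F_{z_s}$. The curve $s\mapsto G_s$ is continuous in $L^2(\Omega_T;H)$.

For each $s\geq0$, Theorem \ref{thm} gives $v_s\in Y$ with $\tilde v_s=-Jv_s$ and $\sigma v_s=(u_0,G_s)$. By (\ref{energy}), any two such processes satisfy $2\la Jv_s-Jv_r,v_s-v_r\ra\leq\|G_s-G_r\|_{L^2}^2$. Hence $v_s$ is unique, and $s\mapsto v_s$ is continuous in $X$. Polarizing (\ref{energy}), we get for every $z\in Y$ with $z(1)=0$,
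\[
(\sigma v_s,\sigma z)=\la Jv_s,z\ra-\la\tilde z,v_s\ra\leq\|v_s\|^{\alpha-1}\|z\|+\|v_s\|\,\|\tilde z\|.
\]
Use $z=z_s$ if $s\geq1$, and $z=(1-t)w_1$ if $s<1$. Since $\delta\geq\frac\alpha2$, both cases give
\[
M\leq C(\lambda^{\alpha-1}+\lambda),\qquad\hbox{where }\lambda=\|v_s\|/\max\{1,s\},
\]
with $C$ independent of $s$ and $M$. We fix $M$ so large that this forces $\lambda>2$. Then $\|v_s\|>2s$ for all $s\geq0$.

The unit vectors $\nu_s=Jv_s/\|Jv_s\|$ form a continuous curve in $X^*$. Define
\[
\ell(u)=\sup_{s\geq0}\big(\la\nu_s,u\ra-s\big)_+\qquad\hbox{and}\qquad Bu=G_{\ell(u)}.
\]
We have $0\leq\ell(u)\leq\|u\|$, so $B$ satisfies (\ref{growth}). On the ball $\|u\|\leq r$, the supremum involves only the compact set $\{\nu_s;\ 0\leq s\leq r\}$, on which weakly convergent sequences converge uniformly. So $\ell$ is weakly continuous, and $B$ is weak-to-norm continuous. A solution of (\ref{eq}) would be some $v_s$ with $s=\ell(v_s)$. But $\ell(v_s)\geq\|v_s\|-s>s$.
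\end{proof}

\subsection{Pointwise noise coefficients}

The operators $B$ above are non-local, as the statement of \cite[Theorem 6.1]{BG} allows. The notation $B(t,u(t))$, also used there, suggests a narrower reading, under which the noise cannot depend on the solution at all.

\begin{prop}
Suppose $(Bu)(\omega,t)=b(\omega,t,u(\omega,t))$, where $b:\Omega_T\times V\to H$ is progressively measurable and continuous in the last variable. If $B:Y\to L^2(\Omega_T;H)$ is weak-to-norm continuous, then $B$ is constant.
\end{prop}

\begin{proof}
Fix $x\in V$ and $0<\tau<T/2$. Let $\phi$ be a Lipschitz function equal to $0$ on $[0,\tau]$ and to $1$ on $[2\tau,T]$, and let $\chi_n$ be the indicator of the event $\{\sin(nW(\tau))>0\}$. Since $W(\tau)$ has a density, $\chi_n\to\frac12$ weak$^*$ in $L^\infty(\Omega)$. The processes $\chi_n\phi x$ therefore converge weakly in $Y$. With $d=B(\phi x)-B(0)$, it follows that $\chi_nd=B(\chi_n\phi x)-B(0)$ converges in norm, necessarily to its weak limit $d/2$. But $\|\chi_nd-d/2\|_{L^2}=\frac12\|d\|_{L^2}$, so $d=0$. Letting $\tau\to0$ gives $b(\cdot,x)=b(\cdot,0)$ almost everywhere. We conclude by the separability of $V$ and the continuity of $b$.
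\end{proof}

Under this reading, (\ref{growth}) forces $B=0$. The assertion of \cite[Theorem 6.1]{BG} is then true for every $\delta>0$, and is again contained in Theorem \ref{thm}.

\end{document}
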